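# Exact asymptotics for the number of zeros in analytic quasianalytic classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_W(A)$ be the largest number of zeros in the closed unit disc of a function $f=\sum a_nz^n$ with $|a_n|\le 1/w_n$ and $|f(0)|\ge e^{-A}$. For quasianalytic weights satisfying two convexity conditions we find the asymptotic relation between $A$ and $N_W(A)$, with the exact constant. We also show that a single multiple zero on the circle is asymptotically extremal. For the critical weight $w_n\asymp e^{a\sqrt n}$ we obtain
$$N_W(A)\sim \frac{a\sqrt{2A}}{8\pi e}\,e^{\pi\sqrt{2A}/a}.$$
For weights with no regularity we improve the bound of S. Sodin.

## 1. Introduction

Let $W=(w_n)_{n\ge0}$ satisfy $w_n\in[1,\infty]$, $\sum 1/w_n=1$, and $1/w_n=O(n^{-k})$ for every $k$. Let $\mathfrak A_W$ be the space of functions $f(z)=\sum a_nz^n$ with $\|f\|_W=\sup_n|a_n|w_n<\infty$. These functions are smooth in the closed unit disc $\overline{\mathbb D}$. Write $n_f$ for the number of zeros of $f$ in $\overline{\mathbb D}$, counted with multiplicity, and put
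$$N_W(A)=\sup\{n_f:\ 0\ne f\in\mathfrak A_W,\ |f(0)|\ge e^{-A}\|f\|_W\}.$$
Define $m_W(A)\le N_W(A)$ in the same way, with $n_f$ replaced by the multiplicity of the zero of $f$ at $z=1$.

By theorems of Carleson, Rodríguez-Salinas and Korenblum, for sufficiently regular weights $n_f$ is finite for all $f\neq0$ exactly when $\sum n^{-3/2}\log w_n=\infty$. Through Pavlov's method, bounds on $N_W(A)$ give bounds on the number of eigenvalues of non-selfadjoint Schrödinger and Jacobi operators; see [BFV, S].

### Known results

For the Gevrey weights $w_n=\mathrm{const}\cdot e^{an^\alpha}$, Borichev, Frank and Volberg [BFV] proved that for $A\geq1$
$$N_W(A)\le C A^{\alpha/(2\alpha-1)}\quad(\tfrac12<\alpha<1),\qquad N_W(A)\le Ce^{C\sqrt A}\quad(\alpha=\tfrac12),$$
with $C=C(\alpha,a)$. For $\alpha=\frac12$ they also constructed examples with at least $\exp(A^{1/2-\delta})$ zeros, for any $\delta>0$ and large $A$.

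For general weights, put
$$M_k=\sum_{n\ge0}\frac{n^{k/2}}{w_n},\qquad h(k)=\frac{M_{k-1}}{M_k},\qquad H(p)=\sum_{k=1}^ph(k),$$
$$p(A)=\min\{p:\ H(p)\ge H(\lceil A+3\rceil)+25\sqrt A\}.$$
Here $M_0=1$, and $h$ is nonincreasing by the Cauchy–Schwarz inequality. Assuming $\sum h(k)=\infty$, Sodin [S] proved
$$N_W(A)\le 300\,h\Big(2\max\big\{p(A),\,h^{-1}(1/p(A))\big\}\Big)^{-2},\tag{1}$$
where $h^{-1}(\epsilon)=\min\{p:h(p)\le\epsilon\}$. For Gevrey weights with $\alpha>\frac12$ this has order $A^{2\alpha/(2\alpha-1)}$.

To my knowledge these are the best previous results. They contain neither matching lower bounds nor asymptotic formulas.

### New results

Call $W$ *regular* if there is $\omega\in C^1[0,\infty)$, with $\omega(0)=0$ and derivative $q=\omega'$, such that:

* **(R1)** $q(t)$ is nonincreasing and tends to $0$, and $tq(t)$ is nondecreasing;
* **(R2)** $\int_1^\infty \omega(t)t^{-3/2}\,dt=\infty$, or equivalently $\int_1^\infty q(t)t^{-1/2}\,dt=\infty$;
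* **(R3)** $|\log w_n-\omega(n)|\le D\log(n+2)$ for some positive integer $D$ and all $n\geq0$.

Thus $\omega$ is sublinear, concave in $t$ and convex in $\log t$, and (R2) is the quasianalyticity condition. Only large $t$ matter, since $q$ can be taken constant on an initial interval. The conditions imply $q>0$ and $tq(t)\to\infty$. They also imply that $q$ is locally Lipschitz on $(0,\infty)$, with $|q'(t)|\le q(t)/t$ almost everywhere.

The function
$$\nu(b)=\frac1\pi\int_0^b q(t)\sqrt{\frac t{b-t}}\,dt=\frac2\pi\int_0^{\pi/2}b\sin^2\theta\;q(b\sin^2\theta)\,d\theta$$
increases continuously from $0$ to $\infty$. Define the Mhaskar–Rakhmanov–Saff numbers $b_\tau$ by $\nu(b_\tau)=\tau$.

**Theorem 1.** *Let $W$ be regular. Then, as $A\to\infty$,*
$$\sum_{k=1}^{N_W(A)}\frac1{\sqrt{b_k}}\sim\sqrt{2A}.$$
*The same holds with $m_W$ in place of $N_W$. Moreover, there is a constant $C$ such that for all large $A$*
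$$m_W(A)\le N_W(A)\le m_W(A+C\log A).\tag{2}$$

For example, let $\log w_n=a\sqrt n/\log n+O(1)$. Then $b_k^{-1/2}\sim a/(2\pi k\log k)$, so $\log\log N_W(A)\sim 2\pi\sqrt{2A}/a$.

For Gevrey weights we obtain the asymptotics of $N_W(A)$ itself, including the critical case.

**Theorem 2.** *Let $\log w_n=an^\alpha+O(\log(n+2))$ with $a>0$, and let $A\to\infty$.*

*(i) If $\frac12<\alpha<1$, then*
$$N_W(A)\sim m_W(A)\sim\left(\frac{\sqrt\pi\,\Gamma(\alpha)}{a\,\Gamma(\alpha+\frac12)}\right)^{\frac1{2\alpha-1}}\left(\frac{(2\alpha-1)^2}{2\alpha^2}\,A\right)^{\frac\alpha{2\alpha-1}}.$$

*(ii) If $\alpha=\frac12$, then*
$$N_W(A)\sim m_W(A)\sim\frac{a\sqrt{2A}}{8\pi e}\exp\frac{\pi\sqrt{2A}}a.$$

The last result needs no regularity. We take $A\ge\log2$, since $N_W(A)=0$ for smaller $A$.

**Theorem 3.** *For every weight with $\sum h(k)=\infty$ and every $A\ge\log2$,*
$$N_W(A)\le107\max_{m\in\mathbb N,\ A\le m\le p(A)}\ \frac Am\,h(2m)^{-2}.$$

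The right side is at most $107\,h(2p(A))^{-2}$, so it is always smaller than the bound (1). For Gevrey weights with $\frac12<\alpha<1$ one has $h(m)\asymp m^{-1/(2\alpha)}$, and the right side has the order $A^{\alpha/(2\alpha-1)}$, which Theorem 2 shows to be correct. I do not claim that Theorem 3 is sharp for every irregular weight.

### Method

It is classical that the multiplicity of a zero at $1$ is controlled by polynomials $P$ with $P(0)=1$ that are small on the positive integers; see [BEK, Kr]. The main new step, Lemma 4, shows that the same polynomials control zeros located anywhere in $\overline{\mathbb D}$. Its proof is an elementary substitute for Dyn'kin's pseudoanalytic extension, which is the tool of [BFV].

In Sections 3 and 4 we solve the polynomial problem by means of a constrained equilibrium measure, in the manner of Rakhmanov [R], Dragnev–Saff [DS] and Kuijlaars–Van Assche [KV]. All the properties of this measure that we need are proved here. Section 5 deduces Theorems 1 and 2. Section 6 is independent of the rest and proves Theorem 3 by refining Sodin's argument.

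## 2. An inequality for arbitrarily placed zeros

**Lemma 4.** *Let $f(z)=\sum_{n=0}^Ka_nz^n$ be a polynomial with at least $N\geq1$ zeros in $\overline{\mathbb D}$. Let $P$ be a polynomial with $\deg P<N$ and $P(0)=1$, and put*
$$\Phi(y)=\sum_{k\ge1}|P(k)|e^{-ky},\qquad y>0.$$
*Then for every sequence $y_0\ge y_1\ge\dots\ge y_K>0$,*
$$|a_0|\le 2e(y_0+1)\sum_{n=0}^K(n+1)|a_n|\,e^{ny_n}\Phi(y_n).$$

*Proof.* Assume $a_0\ne0$, and let $z_1,\dots,z_N\in\overline{\mathbb D}\setminus\{0\}$ be zeros of $f$, repeated at most according to multiplicity. Write $P(k)=\sum_{j=0}^{N-1}c_j\binom{k-1}j$ and define
$$\Psi(z)=-\sum_{j=0}^{N-1}\frac{c_j}{(z-1)^{j+1}},\qquad \Pi(z)=\prod_{j=1}^N\Psi(z/z_j).$$
Then $\Psi(0)=\sum(-1)^jc_j=P(0)=1$, and $\Psi(z)=-\sum_{k\ge1}P(k)z^{-k}$ for $|z|>1$. Since $|z_j|\le1$,
$$|\Pi(z)|^{1/N}\le\Phi(y)\qquad\text{for }|z|=e^y>1.\tag{3}$$
At a point that occurs $r$ times among the $z_j$, the function $\Pi$ has a pole of order at most $rN$, and it has no other poles. Hence $f^N\Pi$ is entire. Its value at $0$ is $a_0^N$.

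Let $T_n(z)=\sum_{k\le n}a_kz^k$, and set
$$u_n(y)=\max_{|z|=e^y}|T_n(z)|\,|\Pi(z)|^{1/N}\quad(y>0),\qquad u_{-1}=0.$$
Each $T_n^N\Pi$ is analytic in $|z|>1$. By the three circles theorem, $u_n$ is logarithmically convex, hence convex. By the maximum principle applied to $f^N\Pi$, the function $u_K$ is nondecreasing and $u_K\ge|a_0|$. By (3),
$$|u_n(y)-u_{n-1}(y)|\le|a_n|e^{ny}\Phi(y).\tag{4}$$

Put $y_n'=y_n+\frac1{n+1}$ and $Y=y_0+1$, so that $y'_n\le Y$. Let $L_n(u)$ be the value at $Y$ of the secant line of $u$ through $y_n$ and $y_n'$:
$$L_n(u)=(n+1)\big[(Y-y_n)u(y_n')-(Y-y_n')u(y_n)\big].$$
For convex $u$, this value does not decrease when either node is moved to the right within $(0,Y]$. Thus $L_n(u_{n-1})\le L_{n-1}(u_{n-1})$ for $n\ge1$. By (4) and the monotonicity of $\Phi$,
$$L_n(u_n)\le L_n(u_{n-1})+2eY(n+1)|a_n|e^{ny_n}\Phi(y_n).$$
Sum these inequalities, using $L_0(u_{-1})=0$ and $L_K(u_K)\ge u_K(y_K')\ge|a_0|$. ∎

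## 3. The equilibrium measure

In Sections 3–5 the weight $W$ is regular, and constants $C$ depend only on $W$ and $\omega$.

For $0\le c<b$ let $R(z)=\sqrt{(z-c)(z-b)}$ be the branch that is analytic off $[c,b]$ with $R(z)\sim z$ at infinity. Let
$$d\lambda_{c,b}(t)=\frac{dt}{\pi|R(t)|}$$
be the arcsine probability measure on $[c,b]$. It is the law of $c\cos^2\theta+b\sin^2\theta$ for $\theta$ uniform on $[0,\pi/2]$, and it satisfies $\int(z-t)^{-1}d\lambda_{c,b}(t)=1/R(z)$.

Given $b>0$, define $c=c(b)\in(0,b)$ and $g=g(b)$ by
$$\int q\,d\lambda_{c,b}=2\operatorname{artanh}\sqrt{c/b}=:g.\tag{5}$$
The left side is positive and nonincreasing in $c$, and the middle expression increases strictly from $0$ to $\infty$. So $c$ exists, is unique, and depends continuously on $b$. We claim that
$$c\to\infty,\qquad g\to0,\qquad c/b\to0\qquad(b\to\infty).\tag{6}$$
Indeed, $(t-c)(b-t)\le tb$ on $[c,b]$, so $\sqrt b\,g\ge\frac1\pi\int_c^bq(t)t^{-1/2}dt$. If $c$ stayed bounded along a sequence $b\to\infty$, then so would $\sqrt b\,g$, contrary to (R2). Hence $c\to\infty$. Then $g\le q(c)\to0$, and so $c/b\to0$.

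Write $\lambda=\lambda_{c,b}$ and
$$I(z)=R(z)\int\frac{q(t)}{z-t}\,d\lambda(t).$$
For real $x\notin[c,b]$, the measure $\frac{R(x)}{x-t}d\lambda(t)$ is a probability measure, and $I(x)$ is the corresponding average of $q$.

**Lemma 5.** *There are a measure $d\mu=\rho(t)dt$ on $[0,b]$, with $0\le\rho\le1$ and $\rho=1$ on $[0,c]$, and a number $E>0$, with the following properties.*

*(a) The potential $U(z)=\int\log|1-z/t|\,d\mu(t)$ satisfies $U\ge\omega-E$ on $[0,b]$ and $U\le\omega-E$ on $[c,\infty)$.*

*(b) $E=\sqrt{bc}\,g+\omega(c)-\int_0^cI(x)\,dx$, and $E\sim2c$ as $b\to\infty$.*

*(c) $\displaystyle\int\frac{d\mu(t)}{x+t}\le2\operatorname{arsinh}\sqrt{c/x}$ for all $x>0$.*

*(d) The total mass $|\mu|$ is continuous in $b$, and $|\mu|\sim\nu(b)$ as $b\to\infty$.*

*Proof.* Let $d\eta=dt/|R(t)|$ on $[0,c]$, and put
$$J(z)=R(z)\int\frac{d\eta(t)}{z-t},\qquad S=I-J.$$
The substitution $v=\sqrt{(c-t)/(b-t)}$ turns $\eta$ into the measure $2\,dv/(1-v^2)$ on $[0,\sqrt{c/b}]$. It shows that $\eta$ has mass $g$, and that on $\mathbb C\setminus[0,b]$
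$$J(z)=\log\frac{1+\xi}{1-\xi},\quad \xi=\sqrt{\frac{c(z-b)}{b(z-c)}},\qquad J'(z)=\frac{\sqrt{bc}}{zR(z)},\tag{7}$$
with principal branches. By (5), the measures $q\,d\lambda$ and $\eta$ have the same mass. Since $\frac z{z-t}=1+\frac t{z-t}$, it follows that
$$zS(z)=R(z)\left[\int\frac{tq(t)}{z-t}\,d\lambda(t)-\int\frac{t}{z-t}\,d\eta(t)\right].\tag{8}$$
In particular $S(z)=O(1/z)$ at infinity.

*Construction of $\mu$.* By (7), $J$ is bounded apart from a logarithmic singularity at $0$. If $x$ is the point of $[c,b]$ nearest to $z$, then
$$I(z)=q(x)+R(z)\int\frac{q(t)-q(x)}{z-t}\,d\lambda(t).\tag{9}$$
The integrand is bounded because $q$ is Lipschitz on $[c,b]$. So $I$ is bounded and has vertical boundary values. Shrinking the contour in Cauchy's formula onto $[0,b]$ now gives
$$S(z)=\int_0^b\frac{\rho(t)\,dt}{z-t},\qquad \rho(t)=-\frac1\pi\operatorname{Im}S(t+i0).$$
Below, values on $(0,b)$ are limits from the upper half-plane.

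* Let $0<x<c$. Then $\xi>1$, so $\operatorname{Im}J=\pi$ and $\operatorname{Re}J>0$. Also $0\le I(x)\le q(c)\le q(x)$. Hence $\rho(x)=1$ and $\operatorname{Re}S(x)\le q(x)$.

* Let $c<x<b$. Then $R=i|R|$ and $J=2i\arctan|\xi|$. By (9), $\operatorname{Re}S(x)=q(x)$, and $\operatorname{Im}I(x)\ge0$ because $q$ is nonincreasing. Hence $\rho(x)\le1$. Applying the same computation to (8) gives
$$\pi x\rho(x)=|R(x)|\left[\int\frac{tq(t)-xq(x)}{t-x}\,d\lambda(t)+\int\frac{t\,d\eta(t)}{x-t}\right]\ge0,$$
because $tq(t)$ is nondecreasing.

* Let $x>b$. Then (8) gives $xS(x)\le bq(b)\le xq(x)$.

(a) We have $U(x)=\int_0^x\operatorname{Re}S(t)\,dt$. By the three cases above, $U-\omega$ is nonincreasing on $[0,\infty)$ and constant on $[c,b]$. Call this constant $-E$.

(b) We have $E=\omega(c)-\int_0^cI+\int_0^c\operatorname{Re}J$. Since $\operatorname{Re}J(x)\to0$ as $x\uparrow c$, integration by parts and (7) give
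$$\int_0^c\operatorname{Re}J\,dx=\int_0^c\frac{\sqrt{bc}}{|R(x)|}\,dx=\sqrt{bc}\,g.$$
By (6), $\sqrt{bc}\,g\sim2c$. Also $0\le\omega(c)-\int_0^cI\le\omega(c)=o(c)$.

(c) Both $q(t)$ and $1/(x+t)$ are nonincreasing in $t$. Chebyshev's integral inequality therefore gives $I(-x)\ge\int q\,d\lambda=g=J(\infty)$. Hence, by (7),
$$\int\frac{d\mu(t)}{x+t}=J(-x)-I(-x)\le\int_x^\infty\frac{\sqrt{bc}\,dt}{t\sqrt{(t+c)(t+b)}}\le\int_x^\infty\frac{\sqrt c\,dt}{t\sqrt{t+c}}=2\operatorname{arsinh}\sqrt{\frac cx}.$$

(d) By (8), $|\mu|=\int tq\,d\lambda-\int t\,d\eta$, which is continuous in $b$. The second integral lies in $[0,cg]$. For $t=b\sin^2\theta$ and $t'=t+c\cos^2\theta$, (R1) gives $0\le t'q(t')-tq(t)\le cq(t')$. Averaging over $\theta$, we get $0\le\int tq\,d\lambda-\nu(b)\le cg$. Since $|\mu|\ge c$,
$$\big||\mu|-\nu(b)\big|\le cg\le g|\mu|=o(|\mu|).\qquad∎$$

## 4. A two-sided estimate with logarithmic error

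By Lemma 5(d), for each large integer $N$ we can choose $b$ with $|\mu|=N$. Fix such a choice, and write $E_N$ for the corresponding $E$. Since $b\ge N$, we have $b,c,E_N\to\infty$ as $N\to\infty$.

**Proposition 6.** *For all large $N$ the following hold.*

*(a) Every $f\in\mathfrak A_W$ with $n_f\ge N$ satisfies $|f(0)|\le E_N^{C}e^{-E_N}\|f\|_W$.*

*(b) There is a polynomial $f\neq0$ with a zero of multiplicity at least $N$ at $1$ such that $|f(0)|\ge E_N^{-C}e^{-E_N}\|f\|_W$.*

Since $E=E_N\sim2c$, it suffices to prove these bounds with $c^{\pm C}$ in place of $E_N^{\pm C}$.

### Discretisation

We use a standard rounding argument; compare [Ko, Ch. X]. For $1\le j\le N$ let $t_j$ be the least $t$ with $\mu[0,t]=j$, and let $n_j=\lceil t_j\rceil$. As $\rho\le1$, we have $t_{j+1}\ge t_j+1$. So the $n_j$ are distinct positive integers less than $b+1$. Also $n_j=j$ for $j\le c$. Put
$$Q(z)=\prod_{j=1}^N\Big(1-\frac z{n_j}\Big).$$
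By Lemma 5(c), for large $N$,
$$\sum_j\frac1{n_j}\le\sum_j\frac2{1+t_j}\le2\int\frac{d\mu(t)}{1+t}\le3\log c.\tag{10}$$

We claim that there is an absolute constant $\kappa\in\mathbb N$ such that
$$(x+1)^{-\kappa}\le|Q(x+i)|\,e^{-U(x)}\le(x+1)^\kappa\qquad(x\ge1).\tag{11}$$
The function $\mu[0,t]-\#\{j:n_j\le t\}$ lies between $0$ and $\min(t,2)$, and it vanishes for large $t$. Integrating by parts, with $z=x+i$,
$$\big|U(z)-\log|Q(z)|\big|\le\int_0^\infty\frac{\min(t,2)\,|z|}{t\,|t-z|}\,dt=O(\log(x+1)).$$
The last bound follows by splitting the integral at $|z|/2$ and $2|z|$. Moreover, since $0\le\rho\le1$,
$$0\le U(x+i)-U(x)\le\frac12\int_{\mathbb R}\log(1+t^{-2})\,dt=\pi.$$
This proves (11).

### Proof of Proposition 6(b)

Let $r=\kappa+D$ and $G(x)=Q(x)\prod_{l=0}^r(x+l)$. The zeros of $G$ are simple and form the set $\Lambda=\{-r,\dots,0,n_1,\dots,n_N\}$. Define
$$f(z)=\sum_{\ell\in\Lambda}\frac{z^{\ell+r}}{G'(\ell)}.$$
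By the residue theorem, $\sum_{\ell\in\Lambda} p(\ell)/G'(\ell)=0$ for every polynomial $p$ of degree at most $\deg G-2=N+r-1$. So $f$ has a zero of multiplicity at least $N+r$ at $1$. By (10),
$$|f(0)|^{-1}=r!\,Q(-r)\le r!\,c^{3r}.$$

It remains to show that $\|f\|_W\le Ce^E$. For $\ell\in\Lambda$ with $\ell\le0$ we have $|G'(\ell)|\ge1$, which suffices for the first $r+1$ coefficients. Since the $n_j$ are distinct integers,
$$\frac{|Q(n_j+i)|}{|Q'(n_j)|}=\prod_{l\ne j}\Big(1+\frac1{(n_j-n_l)^2}\Big)^{1/2}\le\prod_{k\ge1}(1+k^{-2})<4.$$
Together with (11), this gives $|G'(n_j)|\ge\frac14(n_j+1)^De^{U(n_j)}$.

Next, $U(n_j)\ge\omega(n_j)-E-q(0)$. For $n_j\le b$ this follows from Lemma 5(a). For $b<n_j<b+1$ it follows from $U(n_j)\ge U(b)=\omega(b)-E$. Using (R3) and $\omega(n_j+r)\le\omega(n_j)+rq(0)$, we conclude that $|G'(n_j)|\ge C^{-1}e^{-E}w_{n_j+r}$. ∎

### Proof of Proposition 6(a)

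*Step 1: reduction to polynomials.* Fix $N$ zeros of $f$. The partial sums $T_K$ converge to $f$ uniformly on $\overline{\mathbb D}$, together with all derivatives. So the Hermite interpolant of $T_K$ at these zeros, which has degree less than $N$, tends to $0$ as $K\to\infty$. Subtract it from $T_K$. The resulting polynomials $f_K$ have the same $N$ zeros, and they satisfy $f_K(0)\to f(0)$ and $\limsup\|f_K\|_W\le\|f\|_W$. We may therefore assume that $f$ is a polynomial with $\|f\|_W=1$.

*Step 2: a concave majorant.* Put $V(t)=\min\{\omega(t),7\sqrt{ct}\}$. By Lemma 5(c), for $x>0$,
$$U(x)\le\int\log\Big(1+\frac xt\Big)d\mu(t)\le\int_0^x2\sqrt{c/s}\,ds=4\sqrt{cx}.$$
For large $N$ we have $E\le3c$. With Lemma 5(a), this yields
$$U(x)\le V(x)-E\qquad(x\ge c).\tag{12}$$
The function $V$ is concave, and $V(0)=0$. Let $V'$ be its right derivative and let $d=D+3$. Since $tq(t)\to\infty$, for large $N$ we have
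$$0<V'\le q(0),\qquad V'(t)\le7\sqrt{c/t}\quad(t>0),\qquad V'(t)\ge\frac{12d}t\quad(t\ge c).\tag{13}$$

*Step 3: the test polynomial.* Now let $r=\kappa+4d+1$, and take $N$ so large that $c>2r$. Put
$$Q_r(x)=\prod_{j>r}\Big(1-\frac x{n_j}\Big),\qquad P(x)=\frac{Q_r(x+r)}{Q_r(r)}.$$
Then $\deg P<N$ and $P(0)=1$. For integers $n>r$ we have $-\log(1-r/n)\le r(r+1)/n$, so (10) gives $Q_r(r)\ge c^{-C}$.

Let $k\ge1$ be an integer and $x=k+r$. If $x\le c$, then $Q_r(x)=0$. If $x>c$, then (11) and (12) give
$$|Q_r(x)|\le|Q_r(x+i)|=|Q(x+i)|\prod_{j=1}^r\frac j{|x+i-j|}\le Cx^{\kappa-r}e^{V(x)-E}.$$
Since $V(k+r)\le V(k)+rq(0)$, in both cases
$$|P(k)|\le c^Ce^{-E}\,k^{-4d-1}e^{V(k)}.\tag{14}$$

*Step 4: summation.* Apply Lemma 4 with $y_n=V'(n)$. By (R3), $|a_n|\le(n+2)^De^{-V(n)}$. With (14) we obtain
$$|f(0)|\le c^Ce^{-E}\sum_{n\ge0}(n+2)^{D+1}\Sigma_n,\qquad \Sigma_n=\sum_{k\ge1}k^{-4d-1}e^{-\Delta(n,k)},\tag{15}$$
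where $\Delta(n,k)=V(n)-V(k)-V'(n)(n-k)$. By concavity $\Delta\ge0$, so $\Sigma_n\le C$. Hence the terms with $n<c^4$ contribute at most $c^C$ to the sum in (15).

Let $n\ge c^4$. The terms of $\Sigma_n$ with $k>n^{1/4}$ sum to at most $Cn^{-d}$. For $k\le n^{1/4}$, (13) gives
$$\Delta(n,k)=\int_k^n\big(V'(t)-V'(n)\big)dt\ge\int_{n^{1/4}}^{n^{1/3}}\Big(\frac{12d}t-7\sqrt{\frac cn}\Big)dt\ge d\log n-7.$$
Thus $\Sigma_n\le Cn^{-d}=Cn^{-D-3}$, and the terms with $n\ge c^4$ contribute at most $C$. Therefore $|f(0)|\le c^Ce^{-E}$. ∎

## 5. Proofs of Theorems 1 and 2

Let $N$ be either $N_W(A)$ or $m_W(A)$. By Proposition 6, $N$ is finite and tends to infinity with $A$. Applying part (a) to $N$ and part (b) to $N+1$, we get
$$E_N-C\log E_N\le A\le E_{N+1}+C\log E_{N+1}.\tag{16}$$

### Proof of Theorem 1

For $N=N_W(A)$, the left inequality in (16) gives $E_N+C\log E_N\le A+C'\log A$. Proposition 6(b) then yields (2).

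To evaluate $E_N$, put
$$s(b)=\sqrt b\int q\,d\lambda_{0,b}=\frac{2\sqrt b}\pi\int_0^{\pi/2}q(b\sin^2\theta)\,d\theta,\qquad \sigma(T)=\int_0^T\frac{d\tau}{\sqrt{b_\tau}}.$$
The functions $s$ and $\nu$ are locally Lipschitz on $(0,\infty)$ and tend to $0$ at $0$. Since $|q'(t)|\le q(0)/t$, we may differentiate under the integral sign. With $u=\sin^2\theta$,
$$\sqrt b\,s'(b)-\nu'(b)=\frac1\pi\int_0^{\pi/2}\big[(1-2u)q(bu)+2bu(1-u)q'(bu)\big]d\theta=0,$$
because the integrand is the derivative of $\sin\theta\cos\theta\,q(b\sin^2\theta)$. Hence
$$s(b)=\int_0^bt^{-1/2}\,d\nu(t)=\sigma(\nu(b)).$$

Since $q$ is nonincreasing, $s(b)\ge\sqrt b\,g$. On $[c,b]$ the density of $\lambda_{c,b}$ exceeds that of $\lambda_{0,b}$. So for large $b$,
$$0\le s(b)-\sqrt b\,g\le\sqrt b\int_0^cq\,d\lambda_{0,b}\le\int_0^c\frac{q(t)}{\sqrt t}\,dt=o(\sqrt c).$$
By (6), $\sqrt b\,g\sim2\sqrt c$. Therefore $s(b)\sim2\sqrt c\sim\sqrt{2E}$.

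The function $\sigma$ is increasing and concave, with $\sigma(0)=0$. Hence $T\sim T'$ implies $\sigma(T)\sim\sigma(T')$. As $N\sim\nu(b)$ by Lemma 5(d), we obtain $\sigma(N)\sim\sqrt{2E_N}$. Also $\sigma(N+1)\sim\sigma(N)$. So (16) gives $\sigma(N)\sim\sqrt{2A}$, both for $N=N_W(A)$ and for $N=m_W(A)$. Finally, by monotonicity,
$$0\le\sigma(N)-\sum_{k=1}^N b_k^{-1/2}\le\sigma(1).\qquad∎$$

### Proof of Theorem 2

The weight is regular, with $q(t)=a\alpha\max(t,1)^{\alpha-1}$ and $\omega(t)=at^\alpha+O(1)$. A beta integral gives
$$\nu(b)\sim a\gamma_\alpha b^\alpha,\qquad\gamma_\alpha=\frac{\Gamma(\alpha+\frac12)}{\sqrt\pi\,\Gamma(\alpha)}.$$

(i) We have $b_k^{-1/2}\sim(a\gamma_\alpha/k)^{1/(2\alpha)}$. Theorem 1 becomes
$$\frac{2\alpha}{2\alpha-1}(a\gamma_\alpha)^{\frac1{2\alpha}}N^{\frac{2\alpha-1}{2\alpha}}\sim\sqrt{2A},$$
which is the stated formula.

(ii) Here $N\sim\nu(b)\sim\frac a\pi\sqrt b$, and we need $E$ up to an error $o(\sqrt c)$. By (5), (6) and the classical asymptotics of the complete elliptic integral,
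$$2\sqrt c\,\big(1+O(c/b)\big)=\sqrt b\,g=\frac a\pi\int_0^{\pi/2}\frac{d\theta}{\sqrt{\sin^2\theta+(c/b)\cos^2\theta}}=\frac a\pi\log\Big(4\sqrt{\frac bc}\Big)+o(1).$$
This shows first that $c/b$ is exponentially small in $\sqrt c$, and then that
$$\sqrt b\sim\tfrac14\sqrt c\;e^{2\pi\sqrt c/a},\qquad \sqrt{bc}\,g=2c+o(1).\tag{17}$$

Fix $u\in(0,1)$ and let $x=cu$. In the variable $v=t/c$, the density of the probability measure $\frac{R(x)}{x-t}d\lambda(t)$ converges pointwise to
$$\frac{\sqrt{1-u}}{\pi(v-u)\sqrt{v-1}},\qquad v>1.$$
The limit is again a probability density. By Scheffé's lemma,
$$\sqrt c\,I(cu)\longrightarrow\frac{a\sqrt{1-u}}{2\pi}\int_1^\infty\frac{dv}{(v-u)\sqrt{v(v-1)}}=\frac a\pi\,\frac{\arcsin\sqrt u}{\sqrt u}.$$
We have $0\le\sqrt c\,I(cu)\le a/2$ and $\int_0^1u^{-1/2}\arcsin\sqrt u\,du=\pi-2$. Dominated convergence gives
$$\int_0^cI(x)\,dx=a\Big(1-\frac2\pi\Big)\sqrt c+o(\sqrt c).$$
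By Lemma 5(b) and (17), $E=2c+\frac{2a}\pi\sqrt c+o(\sqrt c)$. Equivalently,
$$2\sqrt c=\sqrt{2E}-\frac a\pi+o(1).$$
Substituting this into (17), we find
$$N\sim Z(E_N),\qquad\text{where}\quad Z(x)=\frac{a\sqrt{2x}}{8\pi e}\,e^{\pi\sqrt{2x}/a}.$$
The function $Z$ is increasing, and $Z(x\pm C\log x)\sim Z(x)$. Applying $Z$ to (16) gives $(1-o(1))N\le Z(A)\le(1+o(1))(N+1)$. ∎

## 6. Arbitrary weights: proof of Theorem 3

We use Sodin's cosine transform and the lemmas of Lavie, Bang and Nazarov, as in [S]. There are two changes. We work with $f(e^{-s})$, which removes the term $h^{-1}$ from (1). We also charge each cluster of zeros to the boundary integral in Jensen's formula, which produces the factor $A/m$.

We need Lavie's inequality, in the form given in [S, Lemma 3.1 and Remark 3.2]. Let $K$ be a compact convex set of diameter $\delta$ with nonempty interior. Let $F$ be analytic inside $K$, with all derivatives continuous on $K$. If $F$ has at least $m$ zeros in $K$, counted with multiplicity, then
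$$\max_K|F^{(k)}|\le\frac{\delta^{m-k}}{(m-k)!}\max_K|F^{(m)}|,\qquad0\le k\le m.\tag{18}$$

Let $\|f\|_W=1$ and $|f(0)|\ge e^{-A}$. Put
$$p=p(A),\qquad\epsilon=\frac1{17}\min_{m\in\mathbb N,\ A\le m\le p}m\,h(2m)^2.$$
The function $F(s)=f(e^{-s})$ satisfies $|F^{(k)}|\le M_{2k}$ in $\operatorname{Re}s\ge0$. For $\tau\in\mathbb R$ let $m(\tau)$ be the number of its zeros in the rectangle $\{0\le\operatorname{Re}s\le\epsilon,\ |\operatorname{Im}s-\tau|\le\epsilon\}$.

*Step 1: a cluster of zeros makes $F$ small.* Suppose that $m$ is an integer with $A\le m\le p$ and $m(\tau)\ge m$. The rectangle has diameter $\sqrt5\,\epsilon\le e^{-2}mh(2m)^2$. Also $M_{2m}\le h(2m)^{-2(m-k)}M_{2k}$ for $k\le m$. So (18) gives
$$|F^{(k)}(i\tau)|\le\frac{(e^{-2}m)^{m-k}}{(m-k)!}M_{2k}\le e^{2k-m}M_{2k},\qquad0\le k\le m.\tag{19}$$

*Step 2: $m(\tau)<p$ for every $\tau$.* Suppose that $m(\tau)\ge p$, and put
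$$\phi(x)=\sum_na_ne^{-in\tau}\cos(\sqrt n\,x).$$
Then $|\phi^{(k)}|\le M_k$ on $\mathbb R$, $\phi^{(2k)}(0)=F^{(k)}(i\tau)$, and the odd derivatives of $\phi$ vanish at $0$. Let
$$B_j=\{x\in\mathbb R:\ |\phi^{(k)}(x)|\le e^{k-j}M_k\text{ for }0\le k<j\}.$$
By (19), $0\in B_p$.

We now use Bang's argument [B]. If $x\in B_j$ and $|y-x|\le h(j)/e$, then Taylor's formula gives, for $k<j$,
$$|\phi^{(k)}(y)|\le\sum_{l=0}^{j-k}e^{k+l-j}M_{k+l}\frac{|y-x|^l}{l!}\le e^{k-j+1}M_k.$$
So $y\in B_{j-1}$. Iterate this from $j=p$ until $B_{\lceil A+3\rceil}$ is reached. Since $25/e>9$, we get
$$|\phi(x)|\le e^{-A-3}\qquad\text{for }|x|\le9\sqrt A.\tag{20}$$

Next we use Nazarov's argument [S, Lemma 2.2]. Let $L=\lceil A\rceil\le2A$. Let $X$ be a sum of independent random variables uniform on $[-\pi/\sqrt j,\pi/\sqrt j]$, for $1\le j\le L$. Then $|X|\le2\pi\sqrt L\le9\sqrt A$. For $n\geq1$,
$$\mathbb E\cos(\sqrt n\,X)=\prod_{j=1}^L\frac{\sin(\pi\sqrt{n/j})}{\pi\sqrt{n/j}}.$$
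This vanishes for $n\le L$ and has modulus at most $\pi^{-L}$ for $n>L$. Hence
$$|\mathbb E\,\phi(X)|\ge e^{-A}-\pi^{-L}\ge(1-e/\pi)e^{-A}>e^{-A-3},$$
which contradicts (20).

*Step 3: summing over clusters.* If $m(\tau)\ge A$, then by Step 2 we may take $m=m(\tau)$ and $k=0$ in (19). This gives $|F(i\tau)|\le e^{-m(\tau)}$. Since $|F|\le1$, for every $\tau$ we have
$$m(\tau)\le A+\log\frac1{|f(e^{-i\tau})|}.$$
Let $N'$ be the number of zeros of $f$ in $e^{-\epsilon}\le|z|\le1$, and let $N''$ be the number in $|z|<e^{-\epsilon}$. Let $\mathcal J$ be the mean of $\log(1/|f|)$ over the unit circle.

By periodicity, each zero counted by $N'$ contributes exactly $2\epsilon$ to $\int_0^{2\pi}m(\tau)\,d\tau$. Therefore $\epsilon N'/\pi\le A+\mathcal J$. Jensen's inequality gives $\mathcal J+\epsilon N''\le A$. Adding the two inequalities,
$$n_f=N'+N''\le\frac{2\pi A}\epsilon=34\pi\max_{A\le m\le p}\frac Am\,h(2m)^{-2}.$$
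Since $34\pi<107$, the theorem follows. ∎
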